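\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sharp asymptotics, uniqueness and non-uniqueness\\ for a steady state model of dispersal evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a population structured by space and by a trait which sets its dispersal rate. Perthame and Souganidis, and Lam and Lou, proved that its steady states concentrate on the slowest trait when mutations become rare.

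\smallskip\noindent
We find the first correction to this limit, for an arbitrary continuous dispersal rate and any number of traits. It is governed by the lowest eigenvalue of an explicit Schr\"odinger operator. We then prove that the steady state is unique and stable for a class of dispersal rates which includes all those considered by Perthame and Souganidis. This was known for a rate linear in the trait. Finally, we show that uniqueness can fail, for arbitrarily small mutation rates, when the dispersal rate has two minima.

\smallskip\noindent
The proofs rest on an exact scalar equation in the trait variable, and on a cancellation which makes the feedback of the population on its own trait distribution a third order effect.
\end{abstract}

\section{Selection of the dispersal rate}

\paragraph{Slow dispersal in a structured population.}
In a bounded habitat which varies in space but not in time, the slower of two otherwise identical competitors wins \cite{Ha,DHMP}. Perthame and Souganidis \cite{PS} and, independently, Lam and Lou \cite{LL} found the same principle in the steady states of a model with a continuum of traits and rare mutations. For a general dispersal rate, their limit theorems leave three questions open. How far is the steady state from its limit? Is it unique? Is it stable?

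\paragraph{The model.}
Let $\Omega\subset\R^d$ be bounded, connected and smooth, and let $\T=\R^q/\mathbb Z^q$ with $q\ge1$. We consider positive solutions $n=n_\e$, in $W^{2,p}$ for all $p<\infty$, of
\begin{equation}\label{eq}
\begin{cases}
-D(\theta)\Delta_x n-\e^2\Delta_\theta n=n\,\big(K(x)-\rho(x)\big)&\text{in }\Omega\times\T,\\[1mm]
\rho(x)=\int_\T n(x,\theta)\,d\theta,\qquad \partial_\nu n=0&\text{on }\partial\Omega\times\T.
\end{cases}
\end{equation}
We write $B=-\Delta_x$ with the Neumann condition. The symbols $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\Omega)$, and $\|\cdot\|_2$ to $L^2(\T)$ or $L^2(\Omega\times\T)$. An integral with no stated domain is taken in $\theta$ over $\T$. We set
\[
D_m=\min D,\qquad V=D-D_m,\qquad \cM=\{V=0\}.
\]
For $s>0$, let $H(s,\rho)$ be the principal eigenvalue of $sB+\rho-K$, and let $\cN(s,\rho)>0$ be its eigenfunction with $\|\cN\|=1$. Our standing assumption is
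\begin{equation}\label{as}
K\in C(\overline\Omega)\ \text{ and }\ D\in C(\T;(0,\infty))\ \text{ are not constant},\qquad H(D_m,0)<0.
\end{equation}
The last condition holds if $\int_\Omega K\ge0$, and it is necessary for existence by \eqref{Lambda} below.

For $s$ near $D_m$ the logistic equation $sBN=N(K-N)$ has a unique positive solution $N(s)$, which depends smoothly on $s$ \cite{CC}. Put
\[
N_m=N(D_m),\quad \dot N=\partial_sN(D_m),\quad \cN_0=\frac{N_m}{\|N_m\|},\quad \beta=\|\nabla\cN_0\|^2>0,\quad A_0=D_mB+N_m-K.
\]
Testing $(A_0+N_m)\dot N=-BN_m$ with $N_m$ gives
\begin{equation}\label{Ndot}
\la\dot N,\cN_0^2\ra=-\beta\ne0.
\end{equation}
The small parameter of the problem turns out to be
\begin{equation}\label{sigma}
\sigma_\e=\text{the lowest eigenvalue of }\ -\beta^{-1}\e^2\Delta_\theta+V\ \text{ on }\T.
\end{equation}
The variational characterization shows that $\sigma_\e\to0$, and that $\sigma_\e\ge\sigma_1\e^2>0$ for $\e\le1$.

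\paragraph{Formal derivation of the results.}
If $n\approx f(\theta)\cN_0(x)$, then $f$ should be the ground state in \eqref{sigma}. Integrating its equation gives $\int Vf=\sigma_\e\int f$. The population should therefore behave like a single species with dispersal rate $D_m+\sigma_\e$, whatever the shape of $f$.

A change in that shape then affects $\rho$ only at order $\sigma_\e^2$, and it affects the relative fitness of the competing traits only at order $\sigma_\e^3$. This suggests uniqueness when the spectral gap in \eqref{sigma} is much larger than $\sigma_\e^3$. It also leaves room for several steady states when the gap is smaller.

\paragraph{The mathematical results.}
The first theorem requires nothing beyond \eqref{as}.

\begin{theorem}\label{th1}
Assume \eqref{as}. For small $\e$, problem \eqref{eq} has a positive solution. Every family of positive solutions has the following properties as $\e\to0$.

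\smallskip\noindent
{\rm(i)} Uniformly in $\overline\Omega$,
\[
\rho_\e=N_m+\sigma_\e\dot N+o(\sigma_\e)\qquad\text{and}\qquad \frac1{\rho_\e}\int Dn_\e=D_m+\sigma_\e+o(\sigma_\e).
\]
{\rm(ii)} Uniformly in $\overline\Omega\times\T$, we have $n_\e(x,\theta)/\|n_\e(\cdot,\theta)\|\to\cN(D(\theta),N_m)(x)$.

\smallskip\noindent
{\rm(iii)} Along subsequences, $n_\e\to N_m(x)\mu(d\theta)$ as measures, where $\mu$ is a probability measure on $\cM$, and $\e\ln n_\e\to u(\theta)$ uniformly, where $u$ is a viscosity solution of
\begin{equation}\label{hj}
-|\nabla u|^2=-H(D(\theta),N_m)\ \text{ in }\T,\qquad \max u=0,
\end{equation}
with $u<0$ outside $\cM$. If $\cM$ is a single point, the whole family converges.
\end{theorem}

By \eqref{Ndot}, $\sigma_\e$ is the exact rate of convergence of $\rho_\e$. Suppose for example that $D\in C^2$ and that its Hessian $D''$ is positive definite on $\cM$. Lemma~\ref{wells} then gives
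\[
\sigma_\e\sim\e\,(2\beta)^{-1/2}\min_{\cM}\tr\sqrt{D''},
\]
and shows that $\mu$ charges only the points which attain this minimum.

Stability refers to the evolution $\partial_tn=D\Delta_xn+\e^2\Delta_\theta n+n(K-\rho)$. Its linearization at a solution of \eqref{eq} leads to the eigenvalue problem
\begin{equation}\label{lin}
(\lambda+\cL)v=-n\int v,\qquad\text{where }\ \cL=DB-\e^2\Delta_\theta+\rho-K.
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{as} and one of the following conditions.
\begin{itemize}
\item[\rm(a)] $q=1$, $\cM=\{\theta_m\}$, and $D$ is Lipschitz and monotone on each side of $\theta_m$ near that point.
\item[\rm(b)] $\cM=\{\theta_m\}$ and $c|\theta-\theta_m|^\alpha\le V\le C|\theta-\theta_m|^\alpha$ for some $\alpha,c,C>0$.
\item[\rm(c)] $D\in C^2$, $D''$ is positive definite on $\cM$, and $\tr\sqrt{D''}$ has a unique minimizer on $\cM$.
\end{itemize}
Then, for small $\e$, problem \eqref{eq} has exactly one positive solution. The eigenvalues of \eqref{lin} satisfy $\re\lambda\le-\e^2$ in case {\rm(a)}, and $\re\lambda\le-c'\e^{2\alpha/(2+\alpha)}$ with $c'>0$ in cases {\rm(b)} and {\rm(c)}, where $\alpha=2$ in {\rm(c)}. In particular, the solution is locally exponentially stable in $C(\overline\Omega\times\T)$.
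\end{theorem}

In \cite{PS}, $D$ is a $C^1$ function on the circle with one local minimizer. Such a function satisfies (a), however flat it is at its minimum. The number of local minimizers cannot be raised to two.

\begin{theorem}\label{th3}
Let $q=1$. For every $\Omega$ there are a smooth, positive, nonconstant $K$, a positive $D\in C^{1,1}(\T)$ with exactly two local minimizers, and a sequence $\e_j\to0$, such that \eqref{eq} has at least two positive solutions for each $\e=\e_j$.
\end{theorem}

\paragraph{Biological interpretation and earlier work.}
The number $\sigma_\e$ is a mutation load, measured in units of dispersal rate, and to first order it is the same at every location. Among equally slow traits, selection favors the one that is most robust to mutation. When two traits are almost equally robust, the population modifies its environment enough to make the equilibrium non-unique.

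Part (iii) of Theorem~\ref{th1} is the theorem of \cite{PS} when, in addition to the above condition on $D$, $\Omega$ is convex and $K$ is positive and $C^1$. Lam and Lou \cite{LL} treat $D(\theta)=\theta$ on an interval with Neumann conditions. They need no convexity, allow $K$ to change sign, and find an Airy profile of width $\e^{2/3}$. In that setting Lam \cite{L1} proved uniqueness and local stability for small $\e$. This is the closest result to Theorem~\ref{th2}, and it is contained in case (a) after an even reflection in $\theta$. Models with advection are studied in \cite{HLL}, and the time dependent limit in \cite{LLP}.

Without space, the selection among several fitness peaks was analyzed in \cite{LP} by semiclassical methods such as those of \cite{Si}. Also without space, multiple steady states were obtained in \cite{L2} from a trait dependent competition kernel. There is no such kernel in \eqref{eq}. To our knowledge, the expansion in Theorem~\ref{th1}, Theorem~\ref{th2} for nonlinear $D$, and Theorem~\ref{th3} are new.

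We borrow several tools. The a priori bounds of Section~\ref{s2} follow \cite{LL}, where the bound on $\rho$ is credited to Turanova. The use of a blow-up and a Liouville theorem on a cylinder also comes from \cite{LL}. Deducing uniqueness from stability by degree theory is the strategy of \cite{L1}. The weighted estimates are of Agmon type \cite{Ag}.

\paragraph{Organization of the paper.}
Section~\ref{s2} contains the a priori estimates and the existence proof. In Section~\ref{s3} we derive the scalar equation. Theorems~\ref{th1}, \ref{th2} and \ref{th3} are proved in Sections~\ref{s4}, \ref{s5} and \ref{s6}. Three technical lemmata are proved in Section~\ref{s7}, and Section~\ref{s8} lists some open questions.

Throughout, $c$ and $C$ are positive constants independent of $\e$ and of the solution, and $a\asymp b$ means $cb\le a\le Cb$. We often drop the index $\e$.

\section{Estimates on $\rho_\e$ and existence}\label{s2}

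Let $C_1=\|K\|_\infty\max D/D_m$. For $0\le\rho\le C_1$, the principal eigenvalue $\Lambda(\rho)$ of $\cL$ satisfies
\begin{equation}\label{Lambda}
H(D_m,\rho)\le\Lambda(\rho)\le H(D_m,\rho)+C\sigma_\e.
\end{equation}
The lower bound follows from $D\ge D_m$. For the upper bound, use as a test function the product of $\cN(D_m,\rho)$ and the ground state in \eqref{sigma}.

\begin{lemma}\label{apriori}
For $\e\le1$, every positive solution of \eqref{eq} satisfies
\[
\rho\le C_1,\qquad |\nabla_xn|+\e|\nabla_\theta n|\le Cn,\qquad n\le C\e^{-q},\qquad -C\sigma_\e\le H(D_m,\rho)\le0.
\]
\end{lemma}

\begin{proof}
The function $\psi=\int Dn$ solves $B\psi=\rho(K-\rho)$, and $D_m\rho\le\psi\le\rho\max D$. The right side of this equation is negative where $\psi>\|K\|_\infty\max D$. By the maximum principle that set is empty, so $\rho\le C_1$.

In the variables $(x,y)$, with $\theta=\theta_0+\e y$, equation \eqref{eq} is uniformly elliptic with a bounded potential. Its leading coefficients have a modulus of continuity independent of $\e$. The Harnack inequality and the $W^{2,p}$ estimates on $\Omega\times\{|y|<2\}$ give the gradient bound. That bound implies $n\le C\e^{-q}\rho$. The last claim is \eqref{Lambda}, because $\Lambda(\rho)=0$.
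\end{proof}

\begin{lemma}\label{index}
For small $\e$, \eqref{eq} has a positive solution. It has exactly one if, at every positive solution, \eqref{lin} has no eigenvalue $\lambda\in[0,\infty)$.
\end{lemma}

\begin{proof}
Fix $R>C_1$ and $M>R+\|K\|_\infty$. The compact map
\[
\mathcal F(n)=(DB-\e^2\Delta_\theta+M)^{-1}\big[n\,(M+K-\min(\rho,R))\big]
\]
preserves the cone of nonnegative functions in $C(\overline\Omega\times\T)$. We use the fixed point index in this cone \cite[Lemmas 12.1 and 13.1]{Am}.

The proof of Lemma~\ref{apriori} applies to the solutions of $n=t\mathcal F(n)$, $0\le t\le1$, and gives $\rho\le C_1$ and $n\le C\e^{-q}$. Hence a large ball has index $1$, and the nonzero fixed points are the positive solutions of \eqref{eq}. For small $\e$ we have $\Lambda(0)<0$ by \eqref{Lambda}. The only eigenvalue of $\mathcal F'(0)$ with a positive eigenfunction then exceeds $1$, so the origin has index $0$. The positive solutions therefore form a nonempty compact set of total index $1$.

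Under the spectral hypothesis, each of them is isolated and has index $1$. Indeed, replacing $M$ by $M+\lambda$ in the resolvent and letting $\lambda$ run from $0$ to $\infty$ deforms $I-\mathcal F'(n)$ into $I$ through invertible maps. Hence there is only one solution.
\end{proof}

\section{The effective Hamiltonian and a scalar equation}\label{s3}

By Lemma~\ref{apriori}, the $\rho_\e$'s are relatively compact in $C(\overline\Omega)$.

\begin{lemma}\label{profile}
If $\rho_\e\to\rho$ uniformly along a sequence, then $H(D_m,\rho)=0$ and
\[
n_\e(x,\theta)/\|n_\e(\cdot,\theta)\|\to\cN(D(\theta),\rho)(x)\quad\text{uniformly in }\overline\Omega\times\T.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{apriori}. Let $\theta_\e\to\theta_0$ and $s=D(\theta_0)$. Along a subsequence, $n_\e(x,\theta_\e+\e y)/\|n_\e(\cdot,\theta_\e)\|$ converges locally uniformly to a positive solution of
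\[
(sB+\rho-K-\Delta_y)\tilde n=0\quad\text{in }\Omega\times\R^q.
\]
Let $\lambda_0<\lambda_1\le\cdots$ and $e_0,e_1,\dots$ be the eigenvalues and eigenfunctions of $sB+\rho-K$. Then $\lambda_0\ge0$ and $e_0=\cN(s,\rho)$. The coefficients $a_j(y)=\la\tilde n(\cdot,y),e_j\ra$ satisfy $\Delta a_j=\lambda_ja_j$. They also satisfy $|a_j|\le C_ja_0$, because $\tilde n>0$ and $|e_j|\le C_je_0$.

The mean of $a_j$ over the sphere of center $0$ and radius $R$ is $a_j(0)J(\sqrt{\lambda_j}R)$, where $J(t)$ is the mean of $e^{ty_1}$ over the unit sphere. Thus, for $j\ge1$,
\[
|a_j(0)|\le C_ja_0(0)\,J(\sqrt{\lambda_0}R)/J(\sqrt{\lambda_j}R)\to0\quad\text{as }R\to\infty.
\]
Hence $\tilde n(\cdot,0)=e_0$. Since the sequence $\theta_\e$ was arbitrary, the convergence is uniform.
\end{proof}

We now project the equation on the eigenfunction of the dispersal rate whose fitness is exactly zero.

\begin{lemma}\label{scalar}
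As $\e\to0$, $\rho_\e\to N_m$ uniformly. For small $\e$ we have $H(D,\rho_\e)\ge cV-C\sigma_\e$, and there is a unique $s_\e\in[D_m,D_m+C\sigma_\e]$ with $H(s_\e,\rho_\e)=0$. Set
\[
A=s_\e B+\rho_\e-K,\quad \cN_\e=\cN(s_\e,\rho_\e),\quad W=D-s_\e,\quad f=\la n,\cN_\e\ra,\quad b=\frac{\la n,B\cN_\e\ra}{f}.
\]
Then $\cL=A+WB-\e^2\Delta_\theta$ and
\begin{equation}\label{f}
\e^2\Delta_\theta f=bWf,\qquad b\asymp1,\qquad n\asymp f.
\end{equation}
Moreover $bW\to H(D,N_m)$ uniformly, $\int f\to\|N_m\|$, $\int Vf\le C\sigma_\e$, and
\begin{equation}\label{near}
n/f\to\cN_0\ \text{ and }\ b\to\beta\quad\text{uniformly as }\e+V(\theta)\to0.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to argue along a sequence with $\rho_\e\to\rho$. Since $H(D_m,\rho)=0>H(D_m,0)$, we have $\rho\not\equiv0$.

The function $K-\rho$ is not constant. Otherwise every $\cN(s,\rho)$ would be constant, Lemma~\ref{profile} would make $\rho$ constant, and $K$ would be constant too. Therefore $\partial_sH(s,\rho_\e)=\|\nabla\cN(s,\rho_\e)\|^2\ge c$ on $[D_m,\max D]$ for small $\e$. Together with Lemma~\ref{apriori}, this gives $s_\e$ and the lower bound on $H$.

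Since $A\cN_\e=0$, testing $\cL n=0$ with $\cN_\e$ gives the equation in \eqref{f}. The bound $n\asymp f$ follows from Lemma~\ref{apriori}. By Lemma~\ref{profile}, $b$ converges uniformly to
\[
\frac{\la\cN(D,\rho),B\cN(D_m,\rho)\ra}{\la\cN(D,\rho),\cN(D_m,\rho)\ra}.
\]
This continuous function equals $H(D,\rho)/V$ where $V>0$, and $\|\nabla\cN(D_m,\rho)\|^2$ on $\cM$. It is thus positive, and $b\asymp1$.

Integrating \eqref{f} gives $\int bWf=0$. Hence $\int Vf\le C\sigma_\e\int f$, where $\int f=\la\rho_\e,\cN_\e\ra\asymp1$. So $f$ concentrates on $\cM$, and Lemma~\ref{profile} shows that $\rho$ is a positive multiple of $\cN(D_m,\rho)$. Since $H(D_m,\rho)=0$, this means that $\rho=N_m$. The remaining claims follow.
\end{proof}

\section{The first order term and the Hamilton--Jacobi equation}\label{s4}

\begin{proof}[Proof of Theorem~\ref{th1}]
Existence is Lemma~\ref{index}, and (ii) follows from Lemmata~\ref{profile} and \ref{scalar}.

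To prove (i), test \eqref{f} with a smooth cut-off which equals $1$ on $\{V\ge\eta\}$ and is supported in $\{V>\eta/2\}$. This gives $\int_{V\ge\eta}f\le C_\eta\e^2\int_{V\ge\eta/2}f$. By iteration,
\begin{equation}\label{tail}
\int_{V\ge\eta}f=O(\e^\infty)\quad\text{for every }\eta>0,
\end{equation}
where $O(\e^\infty)$ means $O(\e^j)$ for all $j$. The same holds for $f^2$, since $f\le C\e^{-q}$. It also holds for $\varphi^2$, where $\varphi$ is the $L^2$-normalized ground state in \eqref{sigma}, because $\e^2\Delta\varphi^2\ge2\beta(V-\sigma_\e)\varphi^2$.

Let $g$ be $\varphi$ or $f/\|f\|_2$. The energy identities give $\int Vg^2\le C\sigma_\e$. Using \eqref{near} on $\{V<\eta\}$, and the tail bound with $\sigma_\e\ge c\e^2$ elsewhere, we get
\[
\int|b-\beta|\,|W|\,g^2=o(\sigma_\e).
\]
The operator $-\e^2\Delta+bW$ has ground state $f$ and lowest eigenvalue $0$. The operator $-\e^2\Delta+\beta W$ has ground state $\varphi$ and lowest eigenvalue $\beta(D_m+\sigma_\e-s_\e)$. Using each ground state as a test function for the other operator, we find
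\begin{equation}\label{s}
s_\e=D_m+\sigma_\e+o(\sigma_\e).
\end{equation}

Next let $z=\int Wn$. Since $\int bWf=0$, for any constant $\beta'>0$ we have
\begin{equation}\label{z}
z=\int Wf\Big(\frac nf-\frac b{\beta'}\,\cN_\e\Big).
\end{equation}
With $\beta'=\beta$, \eqref{near} and \eqref{tail} give $z=o(\sigma_\e)$ uniformly. As $\int Dn=s_\e\rho_\e+z$, the second formula of (i) follows. Integrating \eqref{eq} in $\theta$ gives $A\rho_\e=-Bz$. Subtracting the equation of $N(s_\e)$, we obtain
\begin{equation}\label{rho}
\rho_\e-N(s_\e)=-\big(A+N(s_\e)\big)^{-1}Bz.
\end{equation}
The operator on the right equals $-s_\e^{-1}\big[I-(A+N(s_\e))^{-1}(\rho_\e+N(s_\e)-K)\big]$. It converges in norm, on $C(\overline\Omega)$ and on $L^2(\Omega)$, because $A_0+N_m$ is invertible. With \eqref{s}, this proves (i).

For (iii), the convergence of $n_\e$ follows from Lemma~\ref{scalar}. The functions $u_\e=\e\ln f=\e\ln n_\e+O(\e)$ are uniformly Lipschitz and satisfy
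\[
-\e\Delta u_\e-|\nabla u_\e|^2=-bW.
\]
Since $c\le\max f\le C\e^{-q}$, every limit solves \eqref{hj} by the stability of viscosity solutions. At a maximum point of $u$ the equation forces $H\le0$, so this point lies in $\cM$. Two solutions which agree on $\cM$ coincide, by the comparison principle for eikonal equations on the set where $H>0$ \cite{Is}. This gives the last claim.
\end{proof}

The other two theorems need finer estimates, which are proved in Section~\ref{s7}. We call \emph{weight} a Lipschitz function $\omega=\omega_\e\ge1$ on $\T$, together with a number $\delta=\delta_\e\to0$, such that
\begin{equation}\label{weight}
\sigma_\e\le C\delta,\qquad \delta\omega\asymp\delta+V,\qquad \e|\nabla\omega|\le C\sqrt\delta\,\omega.
\end{equation}
In particular $|W|\le C\delta\omega$. We use two examples.
\begin{itemize}
\item If $D$ is Lipschitz, take $\delta=\e^{2/3}$ and $\omega=1+V/\delta$.
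\item If $\cM$ is finite and $V\asymp\dist(\cdot,\cM)^\alpha$, take
\begin{equation}\label{power}
\ell\asymp\e^{2/(2+\alpha)},\qquad \delta=\ell^\alpha\asymp\e^2/\ell^2,\qquad \omega=\big(1+\dist(\cdot,\cM)/\ell\big)^\alpha.
\end{equation}
\end{itemize}
The bound on $\sigma_\e$ comes from a test function of width $\delta$ in the first case and $\ell$ in the second. Finally, define $r$ and $\dot\cN$ by
\[
r=n-f\cN_\e,\qquad A_0\dot\cN=-(B-\beta)\cN_0,\qquad\la\dot\cN,\cN_0\ra=0.
\]

\begin{lemma}[Weighted estimates]\label{weights}
Assume \eqref{weight}, and let $\e$ be small.

\smallskip\noindent
{\rm(i)} If $(\lambda+\cL)w=G$ and $\re\lambda\ge-\delta$, then for every integer $i\ge1$,
\[
\|\omega^iw\|_2\le C_i\big(\|w\|_2+\delta^{-1}\|\omega^{i-1}G\|_2\big).
\]
In particular $\|\omega^if\|_2\le C_i\|f\|_2$.

\smallskip\noindent
{\rm(ii)} We have $|r|+\e|\nabla_\theta r|\le C\delta\omega f$.

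\smallskip\noindent
{\rm(iii)} If $\e|\nabla V|=o(\delta)$ on each set $\{\omega\le R\}$, then $r=Wf\dot\cN+o(\delta f)$ uniformly on each such set.
\end{lemma}

\begin{lemma}[Shape near the minima]\label{wells}
Let $\cM=\{\theta_i\}$ be finite and $V\asymp\dist(\cdot,\cM)^\alpha$, with the notation \eqref{power}. Then, for every $j\ge0$,
\begin{equation}\label{moments}
\int\omega^jf+\ell^q\int\omega^j\big(f^2+\ell^2|\nabla f|^2\big)\le C_j.
\end{equation}
Suppose also that, along a sequence, $\e^2/(\beta\ell^{2+\alpha})\to\tau^2$ and $\ell^{-\alpha}V(\theta_i+\ell y)\to V_i(y)$ locally uniformly. Let $E_i$ be the lowest eigenvalue of $-\tau^2\Delta+V_i$ on $\R^q$, and $\varphi_i$ its eigenfunction with integral one. Then $(s_\e-D_m)/\delta$ and $\sigma_\e/\delta$ tend to $\min_iE_i$. Along a subsequence,
\[
\ell^qf(\theta_i+\ell y)\to p_i\|N_m\|\varphi_i(y)\quad\text{in }C^1_{\rm loc}(\R^q),
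\]
where $p_i\ge0$, $\sum p_i=1$, and $p_i=0$ unless $E_i$ is minimal.
\end{lemma}

\section{Uniqueness and stability}\label{s5}

The hypotheses of Theorem~\ref{th2} enter only through the next lemma, also proved in Section~\ref{s7}.

\begin{lemma}[Spectral gap]\label{gap}
Assume {\rm(a)}, {\rm(b)} or {\rm(c)}, and take any family of positive solutions. There are a weight, an integer $j\ge0$, and a lower bound $\gamma\in(0,\delta]$ for the second eigenvalue of $\cL$, such that
\begin{equation}\label{crit}
\delta^3\Gamma^2/\gamma\to0,\qquad\text{where }\ \Gamma=\|\omega^{-j}\|_2\|f\|_2.
\end{equation}
In case {\rm(a)}, $\gamma/\e^2\to\infty$. In cases {\rm(b)} and {\rm(c)}, $\gamma\asymp\e^{2\alpha/(2+\alpha)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th2}]
We show that, for small $\e$, no positive solution has an eigenvalue with $\re\lambda\ge-\gamma/2$. Uniqueness then follows from Lemma~\ref{index}. Nonlinear stability follows from the principle of linearized stability \cite[Chapter 9]{Lu}, since the linearization has compact resolvent.

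Suppose that such eigenvalues exist along a sequence $\e\to0$, with eigenfunctions $v$. Set $k=\int v$. If $k=0$, then $\cL v=-\lambda v$, so $v$ is a multiple of $n$, and then $v=0$. We may thus assume $\|k\|=1$. Integrating \eqref{lin} in $\theta$ gives
\[
(\lambda+A+\rho)k=-B\int Wv.
\]
Since $A+\rho\ge c$, the operator $(\lambda+A+\rho)^{-1}B$ is bounded on $L^2(\Omega)$, uniformly in $\e$ and $\lambda$. To reach a contradiction it is therefore enough to prove that
\begin{equation}\label{goal}
\Big\|\int Wv\Big\|\to0.
\end{equation}

We use three preliminary facts. First, $\delta\Gamma\to0$, by \eqref{crit} and $\gamma\le\delta$. Second, the Cauchy--Schwarz inequality and Lemma~\ref{weights}(i) give $\int\omega^if\le C_i\Gamma$; in particular $\Gamma\ge c$. Third, $A\to A_0$ and $W\ge-C\sigma_\e$, so
\begin{equation}\label{coer}
\la A\phi,\phi\ra\ge c\|\phi\|_{H^1}^2\quad\text{and}\quad\la(A+WB)\phi,\phi\ra\ge c\|\phi\|^2\qquad\text{for }\phi\perp\cN_\e.
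\end{equation}

\emph{Step 1. Removing the spatial response.}
Let $\kappa=\la k,\cN_\e^2\ra$, and let $\xi\perp\cN_\e$ solve $(\lambda+A)\xi=-(k-\kappa)\cN_\e$. By \eqref{coer}, $\|\xi\|+\|B\xi\|\le C$. Using \eqref{f} we compute
\[
(\lambda+\cL)(v-f\xi)=-\kappa n+F_0,\qquad F_0=-(k-\kappa)r-Wf(B-b)\xi.
\]
Lemma~\ref{weights}(ii) gives $\|F_0(\cdot,\theta)\|\le C\delta\omega f$. Write
\[
v=f\xi+an+w,\qquad a\in\mathbb C,\qquad w\perp n\ \text{ in }L^2(\Omega\times\T).
\]
Then $(\lambda+\cL)w=F$, where $F$ is the projection of $F_0$ on $n^\perp$. It differs from $F_0$ by $O(\delta)n$, so $\|F(\cdot,\theta)\|\le C\delta\omega f$ as well.

The spectral theorem gives $\|w\|_2\le C\delta\|f\|_2/(|\lambda|+\gamma)$. By Lemma~\ref{weights}(i), for every $i\ge0$,
\begin{equation}\label{w}
\|\omega^iw\|_2\le C_i\Theta\|f\|_2,\qquad\int\omega^i\|w\|\le C_i\Theta\Gamma,\qquad\text{where }\ \Theta=1+\frac\delta{|\lambda|+\gamma}\le\frac{2\delta}\gamma.
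\end{equation}

\emph{Step 2. The contribution of $w$.}
Split $w=w_0(\theta)\cN_\e+w_1$, with $w_1(\cdot,\theta)\perp\cN_\e$. Test the equation of $w$ with $\omega^{2i}\overline{w_1}$ and take real parts. By \eqref{weight} and \eqref{coer},
\[
(c-C_i\delta)\|\omega^iw_1\|_2\le\|\omega^iF\|_2+C\|\omega^iWw_0\|_2\le C_i\delta\Theta\|f\|_2.
\]
Taking $i=j+1$, we get $\|\int Ww_1\|\le C\delta^2\Theta\Gamma$.

If $|\lambda|\ge\delta$, then $\Theta\le2$, and \eqref{w} gives $|\int Ww_0|\le C\delta\Gamma$. If $|\lambda|<\delta$, we test the equation of $w$ with $\cN_\e$. With $\beta_\e=\la B\cN_\e,\cN_\e\ra\to\beta$, this gives
\[
\beta_\e\int Ww_0=-\lambda\int w_0-\Big\la\int Ww_1,B\cN_\e\Big\ra+\int\la F,\cN_\e\ra,
\]
and in this case $|\lambda|\Theta\le2\delta$. In both cases we conclude that
\[
\Big\|\int Ww\Big\|\le C(\delta\Gamma+\delta^2\Theta\Gamma).
\]

\emph{Step 3. The cancellation.}
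From $k=\xi\int f+a\rho+\int w$ we get $|a|\le C\Theta\Gamma$. This may be large, but in $\int Wv$ it multiplies $z=\int Wn$, which is of second order. Indeed, Lemma~\ref{weights}(ii) gives $|n/f-\cN_\e|+|b-\beta_\e|\le C\delta\omega$. Hence \eqref{z}, with $\beta'=\beta_\e$, yields
\[
\|z\|\le C\delta^2\int\omega^2f\le C\delta^2\Gamma.
\]
Since also $|\int Wf|\le C\delta\Gamma$, we obtain
\[
\Big\|\int Wv\Big\|=\Big\|\xi\int Wf+az+\int Ww\Big\|\le C\big(\delta\Gamma+\delta^2\Theta\Gamma^2\big)\le C\big(\delta\Gamma+\delta^3\Gamma^2/\gamma\big)\to0.
\]
This is \eqref{goal}.
\end{proof}

\section{Two minima and non-uniqueness}\label{s6}

We build two wells which exchange the role of the flattest one as $\e$ varies. If the steady state were unique, its mass would pass continuously from one well to the other. A third order computation shows that it would have to do so in the wrong direction.

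\begin{proof}[Proof of Theorem~\ref{th3}]
\emph{Step 1. The habitat.}
Fix $D_m>0$ and a smooth, positive, nonconstant function $\cN_0$ with $\partial_\nu\cN_0=0$ and $\|\cN_0\|=1$. Put $h=D_mB\cN_0/\cN_0$ and $K=h+t\cN_0$. For large $t$, $K$ is positive and not constant. We have $N_m=t\cN_0$, while $A_0=D_mB-h$, $\beta$ and $\dot\cN$ do not depend on $t$. Define
\[
\Psi=\dot\cN-\beta^{-1}\la\dot\cN,B\cN_0\ra\cN_0,\qquad\zeta=-(A_0+N_m)^{-1}B\Psi.
\]
Then $\la\Psi,B\cN_0\ra=0$. Testing the equation of $\zeta$ with $\cN_0$ gives $\la\zeta,\cN_0^2\ra=0$.

The function $\Psi$ is not constant. Otherwise $A_0\Psi=(\beta-h/D_m)\cN_0$ would be a multiple of $h$. This is impossible at a zero of $h$, and $h$ has a zero because $\la h,\cN_0\ra=0$.

As $t\to\infty$, the operators $(A_0/t+\cN_0)^{-1}$ are uniformly bounded and converge strongly to multiplication by $1/\cN_0$. Hence
\[
t\la\zeta,\cN_0\dot\cN\ra=t\la\zeta,\cN_0\Psi\ra\to-\|\nabla\Psi\|^2<0.
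\]
We fix $t$ so large that
\begin{equation}\label{zeta}
\la\zeta,\cN_0^2\ra=0,\qquad\la\zeta,\cN_0\dot\cN\ra<0.
\end{equation}

\emph{Step 2. The dispersal rate.}
Take $\chi\in C_c^\infty((1,\frac32))$ with $\chi\ge0$ and $\chi\not\equiv0$. For small $\eta>0$, set
\[
\phi_1=e^{-y^2/2},\qquad\phi_2=\phi_1+\eta\chi,\qquad V_i=1+\phi_i''/\phi_i.
\]
Then $V_1=y^2$ and $V_2=y^2+Y$, where $Y\in C_c^\infty((1,\frac32))$ is $O(\eta)$ in $C^2$. The function $\phi_i$ is the ground state of $-\partial^2+V_i$, with eigenvalue $1$. Let
\[
T_i=\frac{\int_\R(\phi_i')^2}{\int_\R\phi_i^2}=\frac{\int_\R(1-V_i)\phi_i^2}{\int_\R\phi_i^2},\qquad S_i=\frac{\int_\R(V_i-1)^2\phi_i}{\int_\R\phi_i}.
\]
We have $T_1=\frac12$ and $S_1=2$. At $\eta=0$,
\[
\frac{dT_2}{d\eta}=\frac{\int_\R(1-2y^2)\phi_1\chi}{\int_\R\phi_1^2}<0,\qquad
\frac{dS_2}{d\eta}=\frac{\int_\R\big(2-(y^2-1)^2\big)\chi}{\int_\R\phi_1}>0.
\]
We fix $\eta$ so small that $T_2<T_1$, $S_2>S_1$ and $|Y''|\le1$.

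The lowest eigenvalue $E_i(\tau)$ of $-\tau^2\partial^2+V_i$ satisfies $E_i(1)=1$ and $E_i'(1)=2T_i$. So there are $\tau_-<1<\tau_+$ such that $E_2-E_1$ has the sign of $1-\tau$ on $[\tau_-,\tau_+]$.

Let $\ell_j=1/j!$. For $|\theta|\le\frac18$ define
\[
V(\theta)=\theta^2,\qquad V(\tfrac12+\theta)=\theta^2+\sum_{j\ge4}\ell_j^2\,Y(\theta/\ell_j).
\]
Extend $V$ smoothly to $\T$, with a single critical point, a maximum, in each of the two remaining arcs. The terms of the sum have disjoint supports. Hence $D=D_m+V$ is $C^{1,1}$, its only local minimizers are $\theta_1=0$ and $\theta_2=\frac12$, and $V\asymp\dist(\cdot,\cM)^2$. Moreover $\ell_j^{-2}V(\theta_i+\ell_jy)\to V_i(y)$ locally uniformly.

From now on $\ell=\ell_j$ and $\e=\sqrt\beta\,\tau\ell^2$, with $\tau\in[\tau_-,\tau_+]$. Lemma~\ref{wells} and all parts of Lemma~\ref{weights} apply, with $\alpha=2$ and $\delta=\ell^2$.

\emph{Step 3. Two mixed states.}
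Suppose that, for infinitely many $j$, the positive solution is unique for every $\tau\in[\tau_-,\tau_+]$. By compactness and the bound $\int f\ge c$, it depends continuously on $\tau$. Let $J_i=(\theta_i-\frac14,\theta_i+\frac14)$, and let $p(\tau)$ be the fraction of the total mass lying in $\Omega\times J_2$.

Lemma~\ref{wells} gives $p(\tau_-)\to0$ and $p(\tau_+)\to1$ as $j\to\infty$. So for large $j$ there are $\tau<\hat\tau$ with $p(\tau)=\frac13$ and $p(\hat\tau)=\frac23$. We mark with a hat the quantities attached to $\hat\tau$, and set
\[
k=\hat\rho-\rho,\qquad X=(\hat\e^2-\e^2)/\ell^2>0.
\]
In both solutions each well carries mass. By Lemma~\ref{wells}, $\tau$ and $\hat\tau$ must then tend to $1$, and both $W/\ell^2$ and $\hat W/\ell^2$ converge to $V_i-1$ in the rescaled variable at $\theta_i$.

We first expand $\rho$. Lemma~\ref{weights}(iii) applies on $\{\omega\le R\}$, while Lemma~\ref{weights}(ii) and \eqref{moments} control the complement. They give
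\[
\int Wr=t\ell^4\bar S\,\dot\cN+o(\ell^4),\qquad\bar S=(1-p)S_1+pS_2.
\]
The function $z=\int Wn$ differs from $\int Wr$ by a multiple of $\cN_\e$. It also satisfies $\la z,B\cN_\e\ra=-\la A\rho,\cN_\e\ra=0$. Hence $z=t\ell^4\bar S\Psi+o(\ell^4)$, and \eqref{rho} yields $\rho=N(s_\e)+t\ell^4\bar S\zeta+o(\ell^4)$. The same holds for $\hat\rho$. Therefore, in $L^2(\Omega)$,
\begin{equation}\label{k}
k=(\hat s_\e-s_\e)\big(\dot N+o(1)\big)+\tfrac t3\,\ell^4(S_2-S_1)\,\zeta+o(\ell^4).
\end{equation}

\emph{Step 4. The contradiction.}
Multiply the equation of $\hat n$ by $n$ and that of $n$ by $\hat n$, subtract, and integrate over $\Omega\times J_i$. The boundary terms are $O(\ell^\infty)$, by \eqref{tail} and Lemma~\ref{apriori}. Thus
\[
\iint_{\Omega\times J_i}k\,n\hat n+\ell^2X\iint_{\Omega\times J_i}\partial_\theta n\,\partial_\theta\hat n=O(\ell^\infty).
\]
We divide by $\int_{J_i}f\hat f\asymp\ell^{-1}$. Lemmata~\ref{weights} and \ref{wells} give, uniformly in $x$,
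\[
\frac{\int_{J_i}n\hat n}{\int_{J_i}f\hat f}=\cN_\e\hat\cN_\e-2\ell^2T_i\,\cN_0\dot\cN+o(\ell^2).
\]
Since $|\partial_\theta r|\le C\omega f$ and $|\partial_\theta\hat r|\le C\omega\hat f$, they also give
\[
\frac{\ell^2\iint_{\Omega\times J_i}\partial_\theta n\,\partial_\theta\hat n}{\int_{J_i}f\hat f}\to T_i.
\]
Consequently, for $i=1,2$,
\[
\la k,\cN_\e\hat\cN_\e\ra+T_i\big[X-2\ell^2\la k,\cN_0\dot\cN\ra\big]=o\big(X+\ell^2\|k\|\big)+O(\ell^\infty).
\]
As $T_1\ne T_2$, the first term and the bracket are each of the size of the right side. It follows that
\[
X=2\ell^2\la k,\cN_0\dot\cN\ra+o(\ell^2\|k\|)+O(\ell^\infty),\qquad\la k,\cN_0^2\ra=o(\|k\|+\ell^4).
\]
Insert \eqref{k} in the second relation. By \eqref{Ndot} and \eqref{zeta}, we get $\hat s_\e-s_\e=o(\ell^4)$. The first relation then becomes
\[
X=\tfrac{2t}3\,\ell^6(S_2-S_1)\la\zeta,\cN_0\dot\cN\ra+o(\ell^6).
\]
This is negative for large $j$, which contradicts $X>0$. So for every large $j$ uniqueness fails at some $\e_j\in\sqrt\beta\,\ell_j^2[\tau_-,\tau_+]$. Since solutions exist, there are at least two.
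\end{proof}

\section{Proofs of the technical lemmata}\label{s7}

\begin{proof}[Proof of Lemma~\ref{weights}]
(i) By Lemma~\ref{scalar}, $A+WB\ge H(D,\rho)\ge c\delta\omega-C\delta$. For any positive Lipschitz function $m$ we have
\[
\re\big(\nabla w\cdot\nabla(m^2\overline w)\big)\ge-|\nabla m|^2|w|^2.
\]
Testing the equation with $\omega^{2i-1}\overline w$ and using \eqref{weight}, we get
\[
c\delta\|\omega^iw\|_2^2\le C_i\delta\|\omega^{i-1/2}w\|_2^2+\|\omega^iw\|_2\|\omega^{i-1}G\|_2.
\]
We conclude with $\omega^{2i-1}\le\eta\,\omega^{2i}+C_{i,\eta}$ for small $\eta$. The bound on $f$ is the case $w=n$, $\lambda=0$.

(ii) By \eqref{f},
\begin{equation}\label{r}
\cL r=-Wf(B-b)\cN_\e,\qquad\la r(\cdot,\theta),\cN_\e\ra=0.
\end{equation}
The right side of the equation is bounded by $C\delta\omega f$. Suppose that $m_\e=\max|r|/(\delta\omega f)$ tends to infinity along a sequence, and that it is attained at $(x_\e,\theta_\e)$. Since $|r|\le Cf$, we have $\delta\omega(\theta_\e)\to0$, and so $V(\theta_\e)\to0$.

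Set $\theta=\theta_\e+\e y$. By \eqref{weight}, $\omega/\omega(\theta_\e)\to1$ locally uniformly in $y$. By \eqref{f}, every limit of $f/f(\theta_\e)$ is a positive harmonic function on $\R^q$, so $f/f(\theta_\e)\to1$ too. Hence a subsequence of $r/(m_\e\delta\omega(\theta_\e)f(\theta_\e))$ converges to a bounded $\tilde r\not\equiv0$ with
\[
(A_0-\Delta_y)\tilde r=0,\qquad\la\tilde r(\cdot,y),\cN_0\ra=0.
\]
The coefficient of $\tilde r$ along any other eigenfunction of $A_0$ is a bounded solution of $\Delta a=\lambda a$ with $\lambda>0$, and therefore vanishes. So $\tilde r=0$, a contradiction. The gradient bound follows from local estimates for \eqref{r} in the variables $(x,y)$.

(iii) Let $\omega(\theta_\e)\le R$, and assume after extraction that $W(\theta_\e)/\delta\to W_0$. By hypothesis, $W(\theta_\e+\e y)/\delta\to W_0$ locally uniformly. By (ii) and the same blow-up, every limit of $r/(\delta f(\theta_\e))$ is a bounded solution of
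\[
(A_0-\Delta_y)\tilde r=-W_0(B-\beta)\cN_0,\qquad\la\tilde r(\cdot,y),\cN_0\ra=0.
\]
As above, the only such solution is $W_0\dot\cN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{wells}]
By \eqref{f}, the maximum of $f$ is attained in $\{W\le0\}$, hence within $C\ell$ of $\cM$. At distances $O(\ell)$ from $\cM$ we have $|bW|\le C\e^2/\ell^2$. The Harnack inequality at scale $\ell$ gives $\max f\le C\ell^{-q}\int f$, and so $\|f\|_2^2\le C\ell^{-q}$.

Now \eqref{moments} follows from three facts: Lemma~\ref{weights}(i), the bound $\|\omega^{-j}\|_2^2\le C\ell^q$ for $2j\alpha>q$, and \eqref{f} tested with $\omega^jf$.

After extraction, $\sigma_\e/\delta\to E$, and $(s_\e-D_m)/\delta\to E$ by \eqref{s}. Compactly supported test functions in \eqref{sigma} show that $E\le\min_iE_i$. By \eqref{f}, \eqref{near} and \eqref{moments}, the functions $\ell^qf(\theta_i+\ell y)$ converge in $C^1_{\rm loc}$, along a subsequence, to nonnegative $L^2$ solutions of
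\[
-\tau^2\Delta f_i+V_if_i=Ef_i.
\]
No mass is lost, so $\sum_i\int_{\R^q}f_i=\|N_m\|$. Each $f_i$ either vanishes or is a multiple of $\varphi_i$ with $E=E_i$. They do not all vanish, so $E=\min_iE_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gap}]
We start with two reductions. Suppose that, for some $\ell\ge c\e$ and all $g$,
\begin{equation}\label{poinc}
\min_a\int f^2|g-a|^2\le C\ell^2\int f^2|\nabla g|^2.
\end{equation}
Then the second eigenvalue of $\cL$ is at least $c\e^2/\ell^2$. Indeed, the quadratic form of $\cL$ at $ng$ equals
\[
\iint_{\Omega\times\T}n^2\big(D|\nabla_xg|^2+\e^2|\nabla_\theta g|^2\big),
\]
and $n\asymp f$. It suffices to apply the Poincar\'e inequality of $\Omega$ for each $\theta$, and then \eqref{poinc} to the mean of $g$ in $x$.

Next, let $U\subset U'$ be concentric balls of radii $\ell$ and $2\ell$. Inequality \eqref{poinc} holds provided that
\begin{equation}\label{local}
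bW\ge c\e^2/\ell^2\ \text{ outside }U,\qquad\min_a\int_{U'}f^2|g-a|^2\le C\ell^2\int f^2|\nabla g|^2.
\end{equation}
To see this, let $\chi$ vanish on $U$ and equal $1$ outside $U'$, with $|\nabla\chi|\le C/\ell$. Put $\tilde g=\chi(g-a)$, with $a$ as in \eqref{local}. By \eqref{f},
\[
c\ell^{-2}\int f^2\tilde g^2\le\int\big(|\nabla(f\tilde g)|^2+\e^{-2}bWf^2\tilde g^2\big)=\int f^2|\nabla\tilde g|^2\le C\int f^2|\nabla g|^2.
\]

\emph{Case} (a). We use the weight with $\delta=\e^{2/3}$, and take $j=0$. Let $M=\max f=f(\theta_0)$ and $L=M^{-1}\int f$. Then $L\ge c\e$ by Lemma~\ref{apriori}, and $L\to0$ because $f$ concentrates at $\theta_m$. Also $\Gamma^2=\|f\|_2^2\le C/L$.

For small $\e$, the set $\{W\le0\}$ is an interval which contains $\theta_0$ and shrinks to $\theta_m$. The function $f$ is concave on this interval and convex on its complement. Hence $f$ decreases along both arcs from $\theta_0$ to its minimum point. By Theorem~\ref{th1}(iii), that point stays away from $\theta_m$. For $|\theta-\theta_0|\le20L$ we thus have
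\[
f(\theta)\,|g(\theta)-g(\theta_0)|\le\Big|\int_{\theta_0}^\theta f|g'|\Big|.
\]
This gives the second part of \eqref{local}, with center $\theta_0$ and $\ell=10L$.

We claim that $bW>\e^2/(80L^2)$ at some point of $[\theta_0,\theta_0+10L]$. If not, $f''\le M/(80L^2)$ on this interval. Since $\int f=ML$, we have $f\le M/2$ somewhere in $[\theta_0,\theta_0+2L]$. So $f'\le-M/(4L)$ somewhere in $[\theta_0,\theta_0+2L]$. Then $f'\le-M/(8L)$ on $[\theta_0+2L,\theta_0+10L]$, which forces $f(\theta_0+10L)\le0$. This proves the claim, and the same argument applies to the left of $\theta_0$.

The two points so obtained lie on opposite sides of $\{W\le0\}$ and tend to $\theta_m$. The monotonicity of $D$ near $\theta_m$ and the positivity of $V$ elsewhere now give the first part of \eqref{local}. We may therefore take $\gamma=\min(\delta,c\e^2/L^2)$. Then $\gamma/\e^2\to\infty$ and, since $\delta^3=\e^2$,
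\[
\delta^3\Gamma^2/\gamma\le C(\delta^2/L+L)\le C(\e^{1/3}+L)\to0.
\]

\emph{Cases} (b) \emph{and} (c). We use \eqref{power}, with $2j\alpha>q$. Then $\Gamma\le C$ by \eqref{moments}. It is enough to prove \eqref{poinc}, for then we may take $\gamma=c\delta$, and $\delta^3\Gamma^2/\gamma\le C\delta^2$.

In case (b), take the center $\theta_m$ and $\ell=R\e^{2/(2+\alpha)}$. The first part of \eqref{local} holds when the constant $R$ is large. The second holds because $f\asymp f(\theta_m)$ on $U'$, by the Harnack inequality.

In case (c), take $\ell^4=\e^2/\beta$. Lemma~\ref{wells} applies with $\tau=1$ and $V_i=\frac12\,y\cdot D''(\theta_i)y$. Thus $E_i=\tr\sqrt{D''(\theta_i)/2}$, and exactly one of these numbers, say $E_1$, is minimal. Inequality \eqref{poinc} says that the second eigenvalue of $-\e^2\Delta+bW$ is at least $c\delta$.

Suppose that this eigenvalue is $o(\delta)$ along a sequence, with normalized eigenfunction $g\perp f$. The energy identity gives $\int(\ell^2|\nabla g|^2+\omega g^2)\le C$. So, along a subsequence, the functions $\ell^{q/2}g(\theta_i+\ell y)$ converge in $L^2_{\rm loc}$, without loss of norm, to solutions of
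\[
(-\Delta+V_i-E_1)g_i=0.
\]
Hence $g_i=0$ for $i\ne1$, and $g_1$ is a nonzero multiple of $\varphi_1$. By Lemma~\ref{wells}, this contradicts $g\perp f$.
\end{proof}

\section{Conclusion and perspectives}\label{s8}

\paragraph{Conclusion.}
For every continuous dispersal rate, a steady state with rare mutations behaves, to first order, like a single species with rate $D_m+\sigma_\e$. Uniqueness is a finer property. It holds whenever \eqref{crit} is satisfied, and in particular under the hypotheses of \cite{PS}. It can be lost when two minima of $D$ compete.

\paragraph{Smoother dispersal rates.}
The example of Theorem~\ref{th3} is $C^{1,1}$, and its second derivative oscillates at one of the minima. We do not know whether uniqueness can fail along a sequence $\e\to0$ when $D$ is analytic.

\paragraph{The parabolic problem.}
The stability proved here is local. Theorem~\ref{th3} rules out a globally attracting steady state for general $D$. Whether the steady state of Theorem~\ref{th2} attracts all positive solutions remains open. This question is close to the problem, raised in \cite{DHMP}, of whether the slowest of three or more competing species always wins.

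\end{document}
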